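# Fermionic matter in (2+1)D $\mathbb Z_2$ lattice gauge theories from static two-body Ising interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge theories with dynamical fermions are a central target of quantum simulation. Static atom arrays, however, provide Ising interactions and transverse fields, from which existing schemes obtain bosonic matter. Here we show that the honeycomb array of Homeier et al., with one atom per link and one per vertex, can simulate a $\mathbb Z_2$ lattice gauge theory with fermionic matter. Each vertex atom is held in its upper dressed state for one configuration of two adjacent links, which makes the two link flips anticommute. For couplings of size $V$ and a target energy scale $g$, we prove that the encoded sector survives for times $g^{-1}\exp(c\sqrt{V/g})$, uniformly in system size and without disorder. A second choice of couplings, with exponent $1/4$ in place of $1/2$, gives freely tunable constant hopping, mass and electric field. Its error in local observables vanishes as $V/g\to\infty$. We also show that the standard ground-manifold encodings cannot produce the exchange sign, and we propose a three-atom test of it.

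## I. Introduction

$\mathbb Z_2$ lattice gauge theories (LGTs) are the simplest setting for confinement in the presence of dynamical charges [1]. With fermionic charges they also describe spin liquids [2], Dirac phases and gauged Fermi surfaces [3,4]. Their real-time dynamics in two dimensions is largely beyond classical methods, which motivates analog quantum simulation.

Homeier et al. [5] showed that a (2+1)D $\mathbb Z_2$ LGT with matter can emerge from static two-body Ising interactions and weak drives. Their scheme uses local pseudogenerators [6] and places the physical sector in the middle of the spectrum. It has three limitations:

1. The matter consists of hard-core bosons.
2. Hopping appears at third order in the drive, together with larger second-order interactions that are treated in mean field.
3. Unphysical states are resonant with physical ones. Disorder was proposed as a remedy, and its efficiency in the thermodynamic limit was left open.

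Later work studied the stability of this scheme with mean-field and small-system numerics [7]. Rigorous results exist for blockade structures with topologically ordered ground states [8,9]. Routes to fermionic matter use fermionic atoms [10], gate sequences or periodic driving [11–14], or exchange interactions along three spin axes [2].

Here we overcome the three limitations with the atoms and the coupling graph of Ref. [5]. We use the mid-spectrum position of the sector to generate the exchange sign. To our knowledge, this is the first static Ising scheme for a (2+1)D $\mathbb Z_2$ LGT with fermionic matter.

Several ingredients are known. Gauss's law can be used to eliminate fermions in favor of link variables [4,12,15], and statistics can be read from the hopping algebra [16]. Strongly driven mediators that are diagonalized for each link configuration appear in Ref. [17]. Jordan, Gosset and Love [18] used an excited ancilla to give signs to a stoquastic Hamiltonian. Our normal form adapts Refs. [19–22], and we use rational approximation of frequencies as in Ref. [23]. The new elements are a one-atom vertex construction for the exchange sign and couplings for which its excited sector is provably stable.

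## II. Results

**The gauge theory.—** Consider a honeycomb torus with $N$ vertices, and color the links $1,2,3$ by direction. Vertices carry spinless fermions $c_j$ with $n_j=c_j^\dagger c_j$. Links carry Pauli matrices $\tau_l$, where $\tau^x_l$ is the electric field. Physical states obey

$$(-1)^{n_j}\prod_{l\ni j}\tau^x_l=1 .\tag{1}$$

For a link $l=\langle ij\rangle$ with $i$ on the even sublattice, define

$$F_l=\tau^z_l\big(c_i^\dagger c_j+\eta_l\,c_j^\dagger c_i^\dagger+\text{H.c.}\big),$$

where $\eta_l=1$ for colors 1 and 2, and $\eta_l=-1$ for color 3. Our target is

$$H_F=-\sum_l t_lF_l-h\sum_l\tau^x_l-\mu\sum_j n_j .\tag{2}$$

This is a fermionic counterpart of the Fradkin–Shenker model [1], with equal hopping and pairing strengths and no bare plaquette term.

The physical space is that of one qubit per link, with Pauli matrices $X_l,Z_l$. In a suitable basis (Supplementary note 1),

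$$\tau^x_l=Z_l,\qquad (-1)^{n_j}=\prod_{l\ni j}Z_l,\qquad
F_l=\begin{cases}X_l&\text{colors 1, 3},\\ Z_{1(i)}X_lZ_{1(j)}&\text{color 2},\end{cases}\tag{3}$$

where $1(j)$ is the color-1 link at $j$. We must therefore obtain a three-body mass term and a three-body signed flip from two-body Ising couplings.

**Microscopic model.—** Place one atom on each link and one atom $\sigma_j$ on each vertex. Let $\mathbf Z_j=(Z_1,Z_2,Z_3)$ denote the three links at $j$. We propose

$$H^{\rm mic}=\sum_j\big[B(\mathbf Z_j)\,\sigma^z_j-\Gamma\sigma^x_j+P(\mathbf Z_j)\big]-\sum_l(\Omega_lX_l+hZ_l)+H^{\rm err},\tag{4}$$

$$B(s)=b_0+b_1s_1+b_2s_2+b_3s_3,\qquad \Gamma,b_1,b_2>0 .$$

Here $P$ is a polynomial of degree two, and $H^{\rm err}$ describes imperfections. The ideal model contains only detunings, single-atom drives and Ising couplings among the four atoms around a vertex. The link drive $\Omega_l$ is weak, but the vertex drive $\Gamma$ is strong.

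For a link configuration $s\in\{\pm\}^3$, put $R=\sqrt{B^2+\Gamma^2}$ and $\varphi=\arctan(B/\Gamma)$. In the $\sigma^x$ basis $|\pm\rangle$, the operator $B\sigma^z-\Gamma\sigma^x$ has eigenvectors

$$|{\rm lo}\rangle=\cos\tfrac\varphi2|+\rangle-\sin\tfrac\varphi2|-\rangle,\qquad |{\rm up}\rangle=\sin\tfrac\varphi2|+\rangle+\cos\tfrac\varphi2|-\rangle,$$

with eigenvalues $-R$ and $+R$. We keep the vertex atom in the state

$$|v(s)\rangle=\begin{cases}-|{\rm up}\rangle&\text{if }(s_1,s_2)=(-,+),\\ \phantom{-}|{\rm lo}\rangle&\text{otherwise.}\end{cases}\tag{5}$$

Let $\zeta(s)=+1$ in the first case and $\zeta(s)=-1$ in the second. Any function of three signs is a multilinear polynomial, so

$$\zeta(s)R(s)=\chi\,s_1s_2s_3-P(s)\tag{6}$$

defines $\chi$ and $P$ uniquely. The state $|v(s)\rangle$ then has energy exactly $\chi s_1s_2s_3$. We choose $b_3$ so that $\chi=\mu/2$, which gives the mass term.

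The electric basis state $|s\rangle$ is encoded as the atomic product state $|s\rangle\otimes_j|v(s)\rangle_j$. Electric fields and charges are read directly from the link atoms, so Eq. (1) holds by construction.

The counterpart of a gauge violation is a *defect*: a vertex atom in the eigenstate orthogonal to $|v(s)\rangle$. We write $d_j$ for its projector. A defect costs energy $-2\zeta R$, which can have either sign.

**The exchange sign.—** Label the angles by $(s_1,s_2)$, at fixed $s_3$. Flipping a link multiplies the amplitude by one overlap $\langle v(s')|v(s)\rangle$ at each end:

| Flipped link | Overlap |
|---|---|
| 1, with $s_2=-$ | $\cos\frac12(\varphi_{+-}-\varphi_{--})$ |
| 1, with $s_2=+$ | $\sin\frac12(\varphi_{++}-\varphi_{-+})$ |
| 2, with $s_1=+$ | $\cos\frac12(\varphi_{++}-\varphi_{+-})$ |
| 2, with $s_1=-$ | $-\sin\frac12(\varphi_{-+}-\varphi_{--})$ |
| 3 | cosine of half the change in $\varphi$ |

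The angles lie in $(-\pi/2,\pi/2)$ and increase with $s_1$ and $s_2$. Hence only the fourth overlap is negative. A color-2 flip therefore acquires the sign $Z_{1(i)}Z_{1(j)}$ required by Eq. (3).

Projected onto the encoded sector, the link drive is

$$-\sum_l\Omega_l\,f_{i,l}f_{j,l}\,F_l ,\tag{7}$$

where $f_{j,l}>0$ is the modulus of the overlap. It depends only on the other two electric fields at $j$. Fermionic hopping thus arises at first order in $\Omega_l$, and its sign is exact for all $\Gamma,b_1,b_2>0$.

**Stability and accuracy.—** The sector can decay if defects of opposite energy are created together. We give two sets of couplings that postpone such resonances to high order (Methods).

- In **design I**, the strong couplings have fixed ratios. The target is Eq. (2) with $t_l$ multiplied by $f_{i,l}f_{j,l}$, evaluated at $b_3=0$. These factors lie between $0.34$ and $1$. Field-dependent amplitudes also occur in Ref. [5].
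- In **design II**, the couplings are hierarchical and the target is Eq. (2) itself.

To measure local operators, let $\mathcal A_S$ be the algebra associated with a vertex set $S$. It is generated by the vertex atoms in $S$, by $Z_l$ for links touching $S$, and by $X_l$ for links with both ends in $S$. For $\Phi=\sum_S\Phi_S$, with $S$ connected and $\Phi_S\in\mathcal A_S$, put

$$\|\Phi\|_\kappa=\max_j\sum_{S\ni j}e^{\kappa|S|}\|\Phi_S\| .$$

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on the lattice size, the state or the parameters. The constant $C_O$ may also depend on the norm and support size of $O$.

**Theorem.** *Let $|t_l|,|h|,|\mu|\le g$, and let $\|H^{\rm err}\|_3\le\xi g$ with $\xi\le1$. For $V\ge Cg$, each design has couplings of modulus at most $V$, with the same vertex term at every vertex, such that the following holds. Put*

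$$K=\lfloor c(V/g)^{1/2}\rfloor\ \ (\text{design I}),\qquad K=\lfloor c(V/g)^{1/4}\rfloor\ \ (\text{design II}).$$

*Encode any physical state and evolve it with $H^{\rm mic}$ for a time $T\ge0$.*

*(a) The defect density obeys*
$$\frac1N\sum_j\langle d_j(T)\rangle\le C\Big(\frac gV+2^{-K}gT\Big).$$

*(b) Every encoded local gauge-invariant observable $O$ obeys*
$$\big|\langle O(T)\rangle_{\rm mic}-\langle O(T)\rangle_{H_F}\big|\le C_O\Big(\frac1K+\xi\Big)(1+gT)^3 .$$

*(c) There is a gauge-invariant Hamiltonian $H_*$ with $\|H_*-H_F\|_1\le Cg(1/K+\xi)$, up to a constant energy. After a quasi-local unitary dressing of states and observables, the array simulates $H_*$ with error at most $C_O2^{-K}(1+gT)^3$.*

The proof is given in Methods and in Supplementary notes 2 and 3. The error term may break every symmetry. Parts (a) and (b) apply to the product states defined above, without further dressing.

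The proof uses only that the lattice is bipartite, trivalent, properly three-colored and of polynomial volume growth. It therefore also covers the (3+1)D hyperhoneycomb lattice, with $(1+gT)^4$ in place of $(1+gT)^3$.

**Why the sector is excited.—** Put fermions on the neighbors of $j$ across links 1 and 2, and leave $j$ and its third neighbor empty. Flip the links at $j$ in the order $1,3,2,1,3,2$. This exchanges the fermions and restores all electric fields [16].

By Eq. (3), $(F_2F_3F_1)^2=-1$. For nonzero hopping, the product of the six matrix elements of $H_F$ along this loop is therefore negative. The product does not depend on the phases of the basis states.

**Proposition.** *Consider any Hamiltonian with diagonal interactions and single-atom drives, with any number of ancillas. The loop product is nonnegative in both of the following encodings.*

1. *Electric basis states are atomic configurations, and all other configurations are eliminated exactly at an energy below their spectrum.*
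2. *Electric basis states are link configurations times the nondegenerate ground state of the remaining atoms, and the link drive acts at first order.*

*Proof.* This is a standard stoquasticity argument [24]. Rephase the atoms so that all off-diagonal elements of $H$ are nonpositive.

In the first case, let $\Pi$ project onto the encoded configurations and let $\bar\Pi=1-\Pi$. The effective Hamiltonian at energy $E$ is

$$\Pi H\Pi-\Pi H\bar\Pi\,(\bar\Pi H\bar\Pi-E)^{-1}\bar\Pi H\Pi .$$

The inverse equals $\int_0^\infty e^{-x(\bar\Pi H\bar\Pi-E)}dx$ and has nonnegative entries. All off-diagonal elements of the effective Hamiltonian are thus nonpositive.

In the second case, the ground states are nonnegative by the Perron–Frobenius theorem, and so are their overlaps. In both cases the loop is a product of six nonpositive numbers. ∎

The proposition concerns the charges in Eq. (1). It does not exclude composite fermionic quasiparticles, such as those of the toric code.

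**Experimental probes.—** The following predictions are analytic and refer to the target of design II.

*Three-atom interference.* Take one vertex atom and links 1 and 2, with equal effective amplitudes $t$ and $h=\mu=0$. The Hamiltonian $-t(X_1+Z_1X_2)$ squares to $2t^2$. The probability of finding both links flipped therefore vanishes at all times. For bosons it is $\sin^4(tT)$.

*Dirac fermions.* At $h=0$ the fluxes are conserved and the model is quadratic, as in Ref. [2]. Take positive hoppings $t_1,t_2,t_3$ for the three colors and the background $\tau^z=1$. By Eq. (S1) below, the Majorana hopping matrix has determinant $\mu^2/4-t_3(t_1e^{ik_1}+t_2e^{ik_2})$. There are two Dirac points when

$$|t_1-t_2|<\mu^2/(4t_3)<t_1+t_2 .$$

This gives a solvable benchmark from which to turn on $h$.

*Conserved fermion number.* For $|\mu|\gg|t_l|,|h|$, pairing is off resonant. Lemma 2 below, with $H_0=-\mu\sum_jn_j$ and $K=1$, reduces Eq. (2) at leading order to number-conserving hopping. This is the honeycomb version of the matter coupling studied in Ref. [4].

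## III. Conclusion

A static, disorder-free Ising array with five atoms per unit cell can simulate a (2+1)D $\mathbb Z_2$ LGT with dynamical fermions. The exchange sign is exact, unwanted interactions can be made arbitrarily small, and the lifetime is stretched-exponential at every system size.

The result has the following limits:

- The couplings must be programmable and calibrated to a precision better than $g$. We give no tweezer geometry and do not treat van der Waals tails or decoherence.
- The constants are not optimized, and design II requires a steep hierarchy of scales.
- There is no independently tunable plaquette term. Such terms can instead be induced by the matter, as studied in Ref. [25].
- We replace the disorder protection of Ref. [5] and do not determine its lifetime.

## Methods

**Choice of couplings.—** Subscripts $\pm\pm$ now refer to $(s_1,s_2)$ at $b_3=0$. Four fields $B_{s_1s_2}$ have the form required in Eq. (4) exactly when $B_{++}+B_{--}=B_{+-}+B_{-+}$.

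Equation (6) gives $\chi=0$ at $b_3=0$, and

$$\frac{d\chi}{db_3}=\frac18\sum_ss_1s_2\,\zeta\sin\varphi .\tag{8}$$

At $b_3=0$, this derivative is $\frac14(\sin\varphi_{+-}-\sin\varphi_{-+}-\sin\varphi_{++}-\sin\varphi_{--})$.

In both designs we write the defect energy as

$$-2\zeta R=\omega\,k_{s_1s_2}+\rho(s),\qquad k_{s_1s_2}\in\mathbb Z,\tag{9}$$

with a small remainder $\rho$.

*Design I.* Let $u$ be a small fixed multiple of $V$. Choose $\Omega_l=t_l$ and

$$\Gamma=\sqrt7\,u,\qquad (B_{-+},B_{+-},B_{--},B_{++})=\sqrt5\,u\,(0,1,-1,2).$$

In this order, the defect energies at $b_3=0$ are $2\sqrt3\,u\,(-\sqrt{7/3},\,2,\,2,\,3)$. The derivative (8) equals $\sqrt{15}/36$ at $b_3=0$. Hence $\chi=\mu/2$ has a solution with $|b_3|\le Cg$.

The continued fraction of $\sqrt{7/3}$ is eventually periodic. It therefore has a convergent $p/q$, in lowest terms, with

$$c\sqrt{u/g}\le q\le\sqrt{u/g},\qquad |\sqrt{7/3}-p/q|<q^{-2}.$$

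Put

$$\omega=2\sqrt3\,u/q,\qquad (k_{-+},k_{+-},k_{--},k_{++})=(-p,\,2q,\,2q,\,3q).$$

Then $|\rho|\le Cg$ and $\omega\ge cqg$. We take the constant in $K$ small enough that $K/q$ is below a fixed small number.

*Design II.* Let $w=C_0K^2g$, where $C_0\ge2$ is a large constant. Prescribe

$$(R_{-+},R_{+-},R_{--},R_{++})=w\,(K-1,\;K,\;2K^2,\;2K^2+K),$$

with $B_{--}<0$ and the other three fields positive. With $y=\Gamma/(Kw)$, the condition on the four fields becomes

$$\sqrt{(2K+1)^2-y^2}-\sqrt{4K^2-y^2}=\sqrt{1-y^2}+\sqrt{(1-1/K)^2-y^2}.$$

On $[0,1-1/K]$, the left side increases from $1$ and equals $1+O(K^{-2})$. The right side decreases from $2-1/K$ to a value below $1$. There is thus a unique root, $y=\sqrt3/2+O(1/K)$. The resulting $b_1$ and $b_2$ are positive, and all couplings are $O(K^4g)$.

Up to $O(1/K)$, the angles are $\varphi_{+-}=\varphi_{-+}=\pi/6$ and $\varphi_{++}=-\varphi_{--}=\pi/2$. The table then gives $f=1/2,\ \sqrt3/2,\ 1$ for colors $1,2,3$, independently of the electric fields. We choose $\Omega_l=4t_l,\ 4t_l/3,\ t_l$, respectively.

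For the mass, $\sin^2\varphi=1-\Gamma^2/R^2$ gives

$$\sin\varphi_{+-}-\sin\varphi_{-+}=\frac3{2K}+O(K^{-2}),\qquad \sin\varphi_{++}+\sin\varphi_{--}=O(K^{-2}).$$

A coupling $|b_3|\le w/K$ shifts each angle by $O(K^{-2})$. Throughout that range, Eq. (8) is therefore $3/(8K)+O(K^{-2})$. For large $K$, the equation $\chi=\mu/2$ has a solution with $|b_3|\le2Kg$.

Equation (9) holds with $|\rho|\le4Kg$ and

$$\omega=2w,\qquad (k_{-+},k_{+-},k_{--},k_{++})=(1-K,\;K,\;2K^2,\;2K^2+K).$$

In both designs, the amplitudes in Eq. (7) differ from their targets by $O(g/K)$.

**A conserved defect charge.—** Let $U=\prod_jU_j$. The link-controlled rotation $U_j\in\mathcal A_{\{j\}}$ maps $|0\rangle_j$ to $|v(s)\rangle$ and $|1\rangle_j$ to the defect state. From now on we work in the frame $U^\dagger(\cdot)U$. There $d_j=|1\rangle\langle1|_j$, and encoded states are $\psi_0=\psi\otimes|0\cdots0\rangle$. An encoded observable is a link operator in this frame.

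The Hamiltonian becomes $H_0+D+W$, with

$$H_0=\omega\sum_jk(\mathbf Z_j)\,d_j,\qquad D=\sum_j\big[\rho(\mathbf Z_j)\,d_j+\chi Z_1Z_2Z_3\big]-h\sum_lZ_l .\tag{10}$$

Here $W=W^{\rm dr}+W^{\rm err}$ consists of the rotated link drive and the rotated error term.

Let $N_{s_1s_2}$ count the defects on vertices with link values $(s_1,s_2)$. Define

$$Q=\begin{cases}N_{-+}+2N_{+-}+2N_{--}+3N_{++}&\text{design I},\\ N_{-+}+N_{+-}+N_{--}+2N_{++}&\text{design II}.\end{cases}$$

Then $Q=\sum_jQ_j$ with $d_j\le Q_j\le3d_j$. In particular, the encoded sector is $\ker Q$.

**Lemma 1.** *If $\Phi_S\in\mathcal A_S$ commutes with $H_0$ and $|S|<K$, then it commutes with $Q$.*

*Proof.* A nonzero matrix element joins two configurations with equal $H_0$. They have the same defect and link values at every vertex outside $S$. The changes in the defect numbers therefore obey $|\Delta N_{s_1s_2}|<K$.

In design I,

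$$p\,\Delta N_{-+}=q\,(2\Delta N_{+-}+2\Delta N_{--}+3\Delta N_{++}).$$

Thus $q$ divides $\Delta N_{-+}$. Since $K\le q$, both sides vanish.

In design II,

$$-(K-1)\Delta N_{-+}+K(\Delta N_{+-}+\Delta N_{++})+2K^2(\Delta N_{--}+\Delta N_{++})=0 .$$

Each vertex of $S$ contributes at most $2K-1$ in modulus to the first two terms combined. Their sum is therefore smaller than $2K^2$ in modulus, so the last bracket vanishes. Then $K$ divides $\Delta N_{-+}$, which forces $\Delta N_{-+}=0$ and $\Delta N_{+-}+\Delta N_{++}=0$.

In both designs, adding the conserved combinations gives $\Delta Q=0$. ∎

## Supplementary note 1: Link representation

Put $\gamma_j=c_j+c_j^\dagger$ and $\gamma_j'=-i(c_j-c_j^\dagger)$. Then $i\gamma_j\gamma'_j=2n_j-1$. For $l=\langle ij\rangle$ with $i$ even,

$$F_l=i\tau^z_l\gamma_i\gamma_j'\quad(\text{colors 1, 2}),\qquad F_l=i\tau^z_l\gamma_j\gamma_i'\quad(\text{color 3}).\tag{S1}$$

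Each $F_l$ squares to one, preserves Eq. (1) and flips only the electric field on $l$. Two different $F_l$ anticommute exactly when they share a Majorana operator. This happens only for adjacent links of colors 1 and 2.

Each electric configuration $s$ fixes the occupations through Eq. (1). Starting from the empty state with all $\tau^x=1$, define the orthonormal basis

$$|s\rangle=\prod_{\text{color 1},\,s_l=-}F_l\ \prod_{\text{color 2},\,s_l=-}F_l\ \prod_{\text{color 3},\,s_l=-}F_l\ |{\rm vac}\rangle .$$

Operators of colors 1 and 3 reach their place in this product without a sign. An operator of color 2 acquires $-1$ from each adjacent color-1 factor that is present. This proves Eq. (3).

Conversely, Eq. (3) expresses $X_l$ through $F_l$ and adjacent electric fields. Every local link operator is therefore a local gauge-invariant operator of the fermionic theory.

## Supplementary note 2: Normal form

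The algebras $\mathcal A_S$ grow with $S$ and commute for disjoint sets. Conjugation by a product of commuting single-vertex unitaries therefore preserves each $\mathcal A_S$. This applies to $U$ and to evolution under diagonal single-vertex terms.

Assign $[A_S,\Phi_{S'}]$ to the set $S\cup S'$. Sum over overlapping sets and use $xe^{-\Delta x}\le1/(e\Delta)$. This gives

$$\|[A,\Phi]\|_{\kappa-\Delta}\le\frac{4}{e\Delta}\|A\|_\kappa\|\Phi\|_\kappa .$$

Applying this bound $m$ times with steps $\Delta/m$, and using $(m/e)^m\le m!$, we obtain

$$\frac1{m!}\|{\rm ad}_A^m\Phi\|_{\kappa-\Delta}\le\Big(\frac{4\|A\|_\kappa}{\Delta}\Big)^m\|\Phi\|_\kappa .\tag{S2}$$

Let $H_0$ be a sum of diagonal single-vertex terms with spectra in $\omega\mathbb Z$, and put $\vartheta=2\pi/\omega$. Write $\Phi(x)=e^{iH_0x}\Phi e^{-iH_0x}$ and $\bar\Phi=\vartheta^{-1}\int_0^\vartheta\Phi(x)\,dx$. Each term of $\bar\Phi$ commutes with $H_0$, and averaging does not increase any of the norms.

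**Lemma 2.** *Let $D$ be diagonal. Put $\epsilon=\|D\|_3+\|W\|_3$ and $\delta=\vartheta\|W\|_3$. If $16K\vartheta\epsilon\le1$, there is a unitary $Y=e^{A_K}\cdots e^{A_0}$ with*

$$Y(H_0+D+W)Y^\dagger=H_0+D+\bar W+D'+W',$$

$$\sum_n\|A_n\|_1\le\delta,\qquad\|D'\|_1\le16\delta\epsilon,\qquad\|W'\|_1\le2^{3-K}\delta\epsilon .$$

*Each term of $D'$ commutes with $H_0$.*

*Proof.* Start from $D_0=D$ and $W_0=W$. Define the anti-Hermitian operator

$$A_n=\frac i\vartheta\int_0^\vartheta x\,W_n(x)\,dx .$$

Integration by parts gives $[A_n,H_0]=\bar W_n-W_n$. Also $\|A_n\|_\kappa\le\vartheta\|W_n\|_\kappa/2$.

Conjugating $H_0+D_n+W_n$ by $e^{A_n}$ gives $H_0+D_{n+1}+W_{n+1}$, where $D_{n+1}=D_n+\bar W_n$ and

$$W_{n+1}=\sum_{m\ge1}\left[\frac{{\rm ad}_{A_n}^m(D_n+W_n)}{m!}-\frac{{\rm ad}_{A_n}^m(W_n-\bar W_n)}{(m+1)!}\right].$$

If $z=2\vartheta\|W_n\|_\kappa/\Delta\le1/2$, Eq. (S2) implies

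$$\|W_{n+1}\|_{\kappa-\Delta}\le2z\big(\|D_n\|_\kappa+2\|W_n\|_\kappa\big).\tag{S3}$$

Note that $\delta\le1/16$. The first step, with $\kappa=3$ and $\Delta=1$, gives $\|W_1\|_2\le8\delta\epsilon$.

For $n=1,\dots,K$, use $\Delta=1/K$ and $\kappa_n=2-(n-1)/K$. Suppose that $\|W_m\|_{\kappa_m}\le2^{4-m}\delta\epsilon$ for $1\le m\le n$. Then

$$\|D_n\|_{\kappa_n}+2\|W_n\|_{\kappa_n}\le\epsilon+16\delta\epsilon\le2\epsilon,\qquad z\le\delta .$$

Equation (S3) now gives

$$\|W_{n+1}\|_{\kappa_{n+1}}\le8K\vartheta\epsilon\,\|W_n\|_{\kappa_n}\le\tfrac12\|W_n\|_{\kappa_n},$$

which closes the induction.

Take $W'=W_{K+1}$ and $D'=\sum_{n=1}^K\bar W_n$. Their bounds follow by summation. Finally, $\sum_n\|A_n\|_1\le\frac\vartheta2(\|W\|_3+16\delta\epsilon)\le\delta$. ∎

For Eq. (10) we have $\|W\|_3\le Cg$, and the other quantities are bounded as follows:

| | $\vartheta$ | $\epsilon$ | $\delta$ |
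|---|---|---|---|
| Design I | $C/(qg)$ | $Cg$ | $C/q$ |
| Design II | $\pi/(C_0K^2g)$ | $CKg$ | $C/K^2$ |

The bound on $\epsilon$ does not depend on $C_0$. The hypothesis of Lemma 2 therefore holds when $K/q$ is small (design I) or $C_0$ is large (design II). In both cases,

$$\delta\le C/K,\qquad\delta^2\le Cg/V,\qquad\delta\epsilon\le Cg/K .\tag{S4}$$

We take $V/g$ large enough that $K\ge3$.

## Supplementary note 3: Proof of the theorem

**Light cone.** Let $H=H_d+\Phi$, where $H_d$ is a sum of diagonal single-vertex terms of any size and $\|\Phi\|_1\le Cg$. Let $O\in\mathcal A_{S_0}$ and $O(T)=e^{iHT}Oe^{-iHT}$.

The interaction picture of $H_d$ preserves the supports and norms of $O$ and of all terms of $\Phi$. The Lieb–Robinson bound for time-dependent, exponentially decaying interactions [26] then gives, for any $\Psi_S\in\mathcal A_S$,

$$\|[\Psi_S,O(T)]\|\le C_O\|\Psi_S\|\min\{1,\,e^{CgT-c\,{\rm dist}(S,S_0)}\}.$$

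Assign each $S$ to one of its vertices nearest to $S_0$. A ball of radius $r$ contains $O(1+r^2)$ vertices, so

$$\|[\Psi,O(T)]\|\le C_O\|\Psi\|_0(1+gT)^2 .\tag{S5}$$

By Duhamel's formula, adding a Hermitian $\Psi$ to $H$ changes $O(T)$ in norm by at most

$$C_O\,\|\Psi\|_0\,T\,(1+gT)^2 .\tag{S6}$$

We also use the telescoping bound $\|[Y,O]\|\le\sum_n\|[A_n,O]\|$, which holds for any operator $O$.

Write $H'=Y(H_0+D+W)Y^\dagger$. Let $\Psi'$ consist of $W'$ and all terms of $\bar W+D'$ with $|S|\ge K$. Lemma 2 and Eq. (S4) give

$$\|\Psi'\|_0\le Cg\,(2^{-K}+e^{-K})\le Cg\,2^{-K}.$$

By Lemma 1, every term of $H'-\Psi'$ commutes with $Q$.

**Part (a).** Let $\psi(T)$ be the evolved state in the rotated frame. Then $\phi(T)=Y\psi(T)$ evolves under $H'$.

We have $d_j\psi_0=0$ and $\|[Y,d_j]\|\le2\delta$. Hence $\|d_j\phi(0)\|\le2\delta$, and $\langle Q\rangle_{\phi(0)}\le12N\delta^2$. Moreover,

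$$\Big|\frac d{dT}\langle Q\rangle_\phi\Big|\le\sum_S6|S|\,\|\Psi'_S\|\le6N\|\Psi'\|_0 .$$

Finally, $\|d_j\psi(T)\|\le\|d_j\phi(T)\|+2\delta$. Squaring, summing over $j$ and using $d_j\le Q_j$ gives

$$\frac1N\sum_j\langle d_j\rangle_{\psi(T)}\le32\delta^2+12T\|\Psi'\|_0 .$$

Together with Eq. (S4), this proves (a).

**Part (b).** The terms of $\bar W^{\rm dr}$ involve two vertices, so they preserve $\ker Q$ by Lemma 1. Since $H_0=0$ on $\ker Q$, averaging does not change matrix elements within that space.

Equations (6) and (7) show that, on $\ker Q$,

$$H_0+D+\bar W^{\rm dr}=H_F+\text{const}+\sum_lE_l .\tag{S7}$$

Here $E_l\in\mathcal A_{\{i,j\}}$ is the amplitude error, a link operator of norm $O(g/K)$.

Define $H_1=H_0+D+\bar W^{\rm dr}-\sum_lE_l$. It preserves $\ker Q$, acts there as $H_F$ up to a constant, and satisfies the hypothesis of the light-cone bound. By Eq. (S4),

$$\|H'-H_1\|_0\le Cg(1/K+\xi).$$

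The microscopic expectation value is

$$\langle\psi_0|Y^\dagger e^{iH'T}\,YOY^\dagger\,e^{-iH'T}Y|\psi_0\rangle .$$

We make three replacements:

1. Replace $YOY^\dagger$ by $O$, at a cost $C_O\delta$.
2. Replace $H'$ by $H_1$, at a cost $C_O(1/K+\xi)(1+gT)^3$ by Eq. (S6).
3. Remove the two outer factors of $Y$, at a cost $C_O\delta(1+gT)^2$ by Eq. (S5) and telescoping.

What remains is $\langle O(T)\rangle_{H_F}$. Since $\delta\le C/K$, this proves (b).

**Part (c).** Let $H_*$ be the restriction of $H'-\Psi'$ to $\ker Q$. Each term restricts to a link operator with the same support and no larger norm. By Supplementary note 1, it is a local gauge-invariant operator. Equations (S4) and (S7) give the stated bound on $H_*-H_F$.

Use the dressed state $Y^\dagger\psi_0$ and the dressed observable $Y^\dagger OY$. The microscopic expectation value is then $\langle\psi_0|e^{iH'T}Oe^{-iH'T}|\psi_0\rangle$. The Hamiltonian $H'-\Psi'$ satisfies the hypothesis of the light-cone bound. Removing $\Psi'$ therefore costs at most $C_O2^{-K}(1+gT)^3$ by Eq. (S6), which proves (c). ∎
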